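\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newcommand{\R}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Vanishing theorems for the anti-self-dual deformation complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Singer's conjecture states that a closed anti-self-dual 4-manifold with positive Yamabe constant $Y$ is unobstructed. We prove it for all hyperbolic monopole metrics, over any convex cocompact hyperbolic 3-manifold. For these metrics we show that the obstruction space injects into the space of self-dual harmonic 2-forms that vanish at the monopole points. Thus $b_+=0$ suffices, whatever the sign of $Y$. The proof factorises the obstruction equation into two first-order equations. It also allows a cone angle $2\pi/p$, and so establishes the unobstructedness that Lock and Viaclovsky expected for LeBrun's orbifold-cone metrics. Our second result needs no symmetry: the conjecture holds whenever $2\chi+3\tau\geq -Y^2/8\pi^2$. This improves the bound $-Y^2/24\pi^2$ of Gover and Gursky by a factor of three. The general conjecture remains open.
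\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic fact about Yang--Mills instantons is the vanishing theorem of Atiyah, Hitchin and Singer \cite{AHS}. Let $(M,g)$ be a closed oriented 4-manifold that is anti-self-dual (ASD), $W_+=0$, and has positive scalar curvature. Then the deformation complex of every ASD unitary connection has vanishing second cohomology. For the trivial connection this says that $b_+(M)=0$.

This paper is about the corresponding question for the equation $W_+=0$ itself. Its linearisation $D$ is the second arrow of the elliptic complex
\begin{equation}\label{complex}
TM\longrightarrow {\rm Sym}^2_0\Lambda^1\stackrel{D}{\longrightarrow}\cW,\qquad \cW={\rm Sym}^2_0\Lambda^2_+,
\end{equation}
the first arrow being the conformal Killing operator. The second cohomology $H^2=\ker D^*$ consists of the self-dual Weyl-type tensors $U$ that satisfy
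\begin{equation}\label{obstruction}
\nabla^\alpha\nabla^\beta U_{\mu\alpha\nu\beta}+\tfrac12\Ric^{\alpha\beta}U_{\mu\alpha\nu\beta}=0,
\end{equation}
see \cite[Section 1.1]{GG}. This equation is conformally invariant if $U^\mu{}_{\nu\rho\sigma}$ is kept fixed. The conformal class is called {\bf unobstructed} if $H^2=0$. Every infinitesimal ASD deformation is then integrable, and the connected sum constructions of Donaldson--Friedman \cite{DF} and Floer \cite{Floer} apply.

Let $s$ be the scalar curvature, and let $Y$ be the infimum of $\int s$ over the unit volume metrics in $[g]$. A conjecture attributed to Singer states that $Y>0$ implies $H^2=0$. Unlike in the Yang--Mills case, equation \eqref{obstruction} is of second order and contains the tracefree Ricci tensor $\Ric_0$, which has no sign. Vanishing has been checked by twistor methods for the conformally flat metrics on $k(S^1\times S^3)$ and for LeBrun's metrics on $n\CPb$, see \cite{L91,L92,ES}. The best general result we know is that of Gover and Gursky \cite{GG}, who proved the conjecture under the assumption
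\begin{equation}\label{GG}
2\chi+3\tau\geq-\frac{Y^2}{24\pi^2}.
\end{equation}
Since $Y^2\leq384\pi^2$, this allows only finitely many values of $b_1$ and $b_2$.

Our first result concerns a class of metrics for which both Betti numbers are unbounded. Let us recall LeBrun's hyperbolic ansatz \cite{L91,L93,Kim}; a recent account is \cite[Section 3]{BL}. Let $(N,h)$ be an oriented, non-compact, convex cocompact hyperbolic 3-manifold, with conformal boundary $S$. Take $n\geq1$ distinct points $x_j\in N$. Let $G_j$ be the Green's functions, which satisfy $-\Delta G_j=2\pi\delta_{x_j}$ and vanish on $S$. For an integer $p\geq 1$ put
\begin{equation}\label{ansatz}
V=p+\sum_{j=1}^nG_j,\qquad d\theta=\star dV,\qquad g=Vh+V^{-1}\theta^2 .
\end{equation}
Here $\star$ is the Hodge star of $h$. We assume that $\frac1{2\pi}\star dV$ has integral periods, so that $\theta$ exists as a connection on a circle bundle $M_0\to N\setminus\{x_j\}$. The metric $g$ is ASD, and extends smoothly when one point $\hat x_j$ is added over each $x_j$. Adding also a copy of $S$ gives a compact space $M$, over which the conformal class extends. For $p=1$ this is a smooth ASD manifold. For $p>1$ it is an ASD orbifold with cone angle $2\pi/p$ along $S$, see \cite{AL,LV}; its uniformising charts are obtained by replacing $(V,\theta)$ with $(V/p,\theta/p)$. In that case all tensors are taken to be smooth in these charts. We call $[g]$ a {\bf hyperbolic monopole} class.

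\begin{theorem}\label{A}
For every hyperbolic monopole class there is an injective linear map from $H^2$ to the space of self-dual harmonic 2-forms on $M$ that vanish at all the points $\hat x_j$. In particular, the class is unobstructed if $b_+(M)=0$, and hence if $Y>0$.
\end{theorem}

Singer's conjecture thus holds for the whole family. For example, if $N$ is a handlebody of genus $k$ and $p=1$, then $M=k(S^1\times S^3)\# n\CPb$, and the class is unobstructed for every Schottky group and every position of the points. The case $k=1$ contains the ASD Hermitian metrics on blown-up Hopf surfaces of \cite{LHopf}. For larger $k$ both signs of $Y$ occur \cite{Kim}, so the theorem goes beyond what the conjecture predicts. For $p=1$, the case $N=\mathbb H^3$ is the result of LeBrun mentioned above, and the case of a Fuchsian surface group is contained in the work of LeBrun and Singer \cite{LS} on scalar-flat K\"ahler surfaces.

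The case $N=\mathbb H^3$, $p>1$ answers a question of Lock and Viaclovsky. They expected these orbifold-cone metrics to be unobstructed. Assuming this, they deduced that every ASD edge-cone deformation with the same cone angle admits a circle action \cite[Corollary 1.10]{LV}. Here $b_+=0$, so Theorem \ref{A} removes their assumption.

Our second result is for arbitrary ASD metrics.

\begin{theorem}\label{B}
A closed connected ASD 4-manifold with $Y>0$ is unobstructed if
\begin{equation}\label{bound}
2\chi+3\tau\geq-\frac{Y^2}{8\pi^2}.
\end{equation}
\end{theorem}

On $n\CPb$ this reads $n\leq4+Y^2/8\pi^2$. At the Fubini--Study value $Y=12\sqrt2\pi$, for instance, it gives $n\leq40$, where \eqref{GG} gives $n\leq16$. The proof follows the strategy of Gover and Gursky, which combines a Weitzenb\"ock formula with a conformal gauge found by minimising a modified functional determinant. The new point is that the gauge can be chosen so that the scalar curvature has the pointwise lower bound $s\geq Y/2$. The gradient terms of the Weitzenb\"ock formula can then be used quantitatively. The same terms give a criterion with no topological assumption.

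\begin{theorem}\label{C}
A closed ASD 4-manifold with constant scalar curvature $s>0$ is unobstructed if $|\Ric_0|^2<\frac{25}{12}s^2$ everywhere. In particular, this holds if $\Ric\geq0$.
\end{theorem}

We do not prove Singer's conjecture in general. We regard Theorem \ref{A}, and the factorisation \eqref{factor} behind it, as the main contribution of the paper. Its proof occupies Section \ref{sec:monopole}. Sections \ref{sec:W} and \ref{sec:gauge}, which prove Theorems \ref{C} and \ref{B}, are independent of that section.

\section{The obstruction equation in terms of $E$-valued forms}

We use Pleba\'nski's description of a 4-metric by a triple of 2-forms \cite{Pleb}, in the form given in \cite[Sections 1, 2]{KS}. Components refer to orthonormal frames, and repeated indices are summed. The squared norm of a tensor is the sum of the squares of all its components, $\|\cdot\|$ is the $L^2$ norm, and $\Delta=\nabla_\mu\nabla_\mu$.

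\subsection{The triple and its connection}

We regard 2-forms as skew matrices acting on 1-forms, $(\Sigma\alpha)_\mu=\Sigma_{\mu\nu}\alpha_\nu$. Let $\Sigma^i$, $i=1,2,3$, be a local frame of $E=\Lambda^2_+$ with
\begin{equation}\label{quat}
\Sigma^i\Sigma^j=-\delta^{ij}+\epsilon^{ijk}\Sigma^k .
\end{equation}
Thus $|\Sigma^1|^2=4$. We identify the fibre of $E$ with Euclidean $\R^3$ by this frame. Anti-self-dual 2-forms commute with the $\Sigma^i$. Every symmetric tracefree matrix is uniquely of the form $-\Sigma^iA^i$ with $A^i\in\Lambda^2_-$, and its squared norm is $\sum|A^i|^2$.

Let $e_k$ be the standard basis of $\R^3$ and put $r_kv=e_k\times v$. On $\Lambda^1\otimes E$ we have the symmetric operator
\[
J=\Sigma^kr_k ,\qquad J^2=J+2,
\]
which is called $J_1$ in \cite{KS}. Since $J$ is invertible, there is only one ${\rm SO}(3)$ connection with $d\Sigma^i+\epsilon^{ijk}A^j\wedge\Sigma^k=0$, namely the Levi-Civita connection on $E$. We write $d$ also for the exterior covariant derivative, and $d^\pm$ for its self-dual and anti-self-dual parts on 1-forms. When $W_+=0$ the curvature of $E$ is
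\begin{equation}\label{curv}
[\nabla_\mu,\nabla_\nu]=(F^k+\lambda\Sigma^k)_{\mu\nu}\,r_k,\qquad F^k\in\Lambda^2_-,\qquad \lambda=\frac s{12},\qquad \Ric_0=-\Sigma^kF^k .
\end{equation}
The Bianchi identity reads
\begin{equation}\label{bianchi}
\nabla_\mu F^k_{\mu\nu}=\Sigma^k_{\mu\nu}\nabla_\mu\lambda .
\end{equation}

\subsection{Algebra on $\cW$}

We write $U_{\mu\nu\rho\sigma}=U^{ij}\Sigma^i_{\mu\nu}\Sigma^j_{\rho\sigma}$, and from now on treat $U$ as a symmetric tracefree $3\times3$ matrix. Define
\[
t_k:\cW\to\cW,\quad t_kU=[r_k,U],\qquad\qquad \pi_j:\cW\to E,\quad\pi_jU=Ue_j .
\]
The curvature of $\cW$ is \eqref{curv} with $t_k$ in place of $r_k$. The $t_k$ are skew, and the definitions give
\begin{equation}\label{alg}
\begin{gathered}
{}[t_i,t_j]=\epsilon_{ijk}t_k,\qquad t_kt_k=-6,\qquad\pi_k^*\pi_k=1,\qquad\pi_kt_k=r_k\pi_k=0,\\
r_k\pi_j-\pi_jt_k=\epsilon_{kjl}\pi_l,\qquad\epsilon_{kjl}r_k\pi_j=-\pi_l,\qquad\epsilon_{kjl}\pi_jt_k=-3\pi_l .
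\end{gathered}
\end{equation}
We also need
\begin{equation}\label{pipi}
6\pi_i^*\pi_j=2t_jt_i-t_it_j+4\delta_{ij}.
\end{equation}
By rotation invariance, the part symmetric in $i,j$ only has to be checked for $i=j=1$. There it says that $\pi_1^*\pi_1$ equals $\frac23,\frac12,0$ on the eigenspaces $t_1^2=0,-1,-4$. The skew part says that $(\pi_1^*\pi_2-\pi_2^*\pi_1)U$, which is the symmetric part of $Ur_3$, equals $-\frac12t_3U$.

On $\Lambda^1\otimes\cW$ we introduce
\[
\sigma=\Sigma^kt_k,\qquad\Pi=\Sigma^j\pi_j:\Lambda^1\otimes\cW\to\Lambda^1\otimes E .
\]
The operator $\sigma$ is symmetric, and \eqref{quat}, \eqref{alg}, \eqref{pipi} give
\begin{equation}\label{sigma}
\sigma^2=\sigma+6,\qquad\Pi^*\Pi=1+\tfrac12\sigma,\qquad J\Pi=-\Pi .
\end{equation}

\subsection{First-order form of the equation}

For a section $U$ of $\cW$ we put
\[
u=\nabla U,\qquad b=\Pi u .
\]
The $E$-valued 1-form $b$ is the divergence of $U$. The matrix of second derivatives $T_{\mu\nu}=\nabla_\mu\nabla_\nu U$ decomposes as
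\begin{equation}\label{hess}
T=\tfrac14\Delta U-\Sigma^kH^k+\tfrac12(F^k+\lambda\Sigma^k)t_kU,\qquad H^k\in\Lambda^2_-\otimes\cW .
\end{equation}
We have $d(\Sigma^ju)=-T\Sigma^j-\Sigma^jT^{\rm t}$, where the index $j$ is differentiated covariantly. Therefore
\begin{equation}\label{dSu}
d^-(\Sigma^ju)=-2H^j,\qquad d^+(\Sigma^ju)=-\Sigma^l\left(\tfrac12\delta_{jl}\Delta U+\lambda\epsilon_{jlk}t_kU\right).
\end{equation}

The left-hand side of \eqref{obstruction} is the matrix $-\Sigma^i(T^{ij}+\frac12\Ric\, U^{ij})\Sigma^j$. For any symmetric tracefree $A^{ij}$ we have $\Sigma^i\Sigma^jA^{ij}=0$ and $\Sigma^i\Sigma^k\Sigma^jA^{ij}=-2\Sigma^iA^{ik}$. So the multiples of the identity and the term $F^kt_kU$ drop out. The term $\lambda\Sigma^kt_kU$ drops out because $\pi_kt_k=0$. What remains is $-\Sigma^i(2\pi_kH^k+F^k\pi_kU)^i$. By \eqref{dSu}, the obstruction equation is equivalent to
\begin{equation}\label{main}
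d^-b=F^k\pi_kU .
\end{equation}

\section{The hyperbolic monopole case}\label{sec:monopole}

We now prove Theorem \ref{A}. We compute on $M_0$ with the metric $g$ of \eqref{ansatz}, and return to the compactification in Section \ref{sec:ext}.

\subsection{The connection}

Let $e^a$ be a local oriented orthonormal coframe on $N$, and let $K$ generate the circle action, $\theta(K)=1$. Put $e^0=V^{-1}\theta$ and $v=d\log V$. Then the $V^{1/2}e^\mu$ are orthonormal for $g$, and
\begin{equation}\label{de0}
de^0=e^0\wedge v+\star v .
\end{equation}
The triple
\[
\Sigma^i=\theta\wedge e^i-V\star e^i=V(e^0\wedge e^i-\star e^i)
\]
satisfies \eqref{quat}. It fixes the orientation and identifies $E$ with the pull-back of $TN$.

With respect to the Levi-Civita connection of $h$, the exterior covariant derivative of $\Sigma^i$ is $\star dV\wedge e^i-dV\wedge\star e^i=0$. So the connection on $E$ is the pull-back of the hyperbolic one. Its curvature is $(\star e^k)r_k$, and comparison with \eqref{curv} gives
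\begin{equation}\label{Fhyp}
F^k=\tfrac12(e^0\wedge e^k+\star e^k),\qquad\lambda=-\frac1{2V}.
\end{equation}

We write $\nabla=e^0\nabla_0+e^a\nabla_a$ on pulled-back tensor bundles. Thus $\nabla_0=VK$, and $\nabla_a$ is the horizontal covariant derivative. From $d\theta=\star dV$ and the curvature just found we obtain, on sections of $\cW$,
\begin{equation}\label{comm}
[\nabla_a,\nabla_0]=v_a\nabla_0,\qquad\epsilon_{acj}\nabla_a\nabla_c=-v_j\nabla_0+t_j .
\end{equation}
For a section $\xi$ of $E$ define
\[
\dv\xi=\nabla_a\xi_a,\qquad(\curl\xi)_a=\epsilon_{acj}\nabla_c\xi_j,\qquad\cC=\nabla_0+\curl .
\]
On a matrix $A_{ia}$ these operators act through the second index. The explicit form of the triple gives
\begin{equation}\label{codiff}
\Sigma^j\nabla\xi_j=(\dv\xi)\,e^0-(\cC\xi)_ae^a .
\end{equation}
Up to sign, the left-hand side is the codifferential of the self-dual form $\xi_j\Sigma^j$. So this form is closed if and only if $\dv\xi=0$ and $\cC\xi=0$.

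\subsection{Reduction of the obstruction equation}

Put $f=\dv U$ and $B=\cC U$. By \eqref{codiff} we have $b^i=f_ie^0-B_{ia}e^a$. Using \eqref{de0},
\[
db^i=\left(-\nabla_af_i+v_af_i-\nabla_0B_{ia}\right)e^0\wedge e^a+\left(v_af_i-(\curl B)_{ia}\right)\star e^a .
\]
By \eqref{Fhyp}, the anti-self-dual part of both $e^0\wedge e^a$ and $\star e^a$ is $F^a$. Equation \eqref{main} therefore becomes
\begin{equation}\label{reduced}
(\cC B)_{ia}+U_{ia}+\nabla_af_i-2v_af_i=0 .
\end{equation}

\subsection{A closed 2-form}

We now show that the trace and the skew part of \eqref{reduced} involve only $f$. For any matrix $A$,
\begin{equation}\label{parts}
\begin{aligned}
\tr\cC A&=\nabla_0\tr A-\nabla_k(\epsilon_{kia}A_{ia}),\\
\epsilon_{kia}(\cC A)_{ia}&=\nabla_0(\epsilon_{kia}A_{ia})+\nabla_k\tr A-\nabla_iA_{ik}.
\end{aligned}
\end{equation}
Taking $A=U$ gives $\tr B=0$ and $\epsilon_{kia}B_{ia}=-f_k$. Next, by \eqref{comm} and $\pi_jt_j=0$,
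\[
\nabla_aB_{ia}=\nabla_0f_i+v_a\nabla_0U_{ia}-v_j\nabla_0U_{ij}+(t_jU)_{ij}=\nabla_0f_i .
\]
Since $B_{ik}=B_{ki}-\epsilon_{ikl}f_l$, it follows that $\nabla_iB_{ik}=(\cC f)_k$. Taking $A=B$ in \eqref{parts} now gives
\[
\tr\cC B=\dv f,\qquad\epsilon_{kia}(\cC B)_{ia}=-\nabla_0f_k-(\cC f)_k .
\]
Hence the trace and the skew part of \eqref{reduced} are
\[
2(\dv f-v\cdot f)=0,\qquad-2(\cC f-v\times f)=0 .
\]
These say that $\dv(f/V)=0$ and $\cC(f/V)=0$. By \eqref{codiff}, the self-dual 2-form
\begin{equation}\label{phi}
\phi_U=V^{-1}f_i\,\Sigma^i=b^i(K)\,\Sigma^i
\end{equation}
is closed. This is an instance of the familiar lowering of spin by a symmetry, see \cite{PR}.

\subsection{Extension to the compactification}\label{sec:ext}

Let $\hat g=q^2g$ be a smooth invariant metric on $M$ in the given conformal class. The function $q=V^{1/2}|K|_{\hat g}$ is smooth and positive on $M\setminus S$, and is comparable to the $\hat g$-distance from $S$. Near $S$ the harmonic function $V$ is bounded, so $|dV|_h$ is bounded by the interior gradient estimate. It follows that $|d\log q|_g=|dq|_{\hat g}$ is bounded.

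Let $U\in H^2$. Then $|U|_g=q^2|U|_{\hat g}$, and the Levi-Civita connections of $g$ and $\hat g$ differ by terms linear in $d\log q$. Thus
\begin{equation}\label{decay}
|U|_g+|\nabla U|_g\leq Cq^2\qquad\text{on }M\setminus S .
\end{equation}
The second expression in \eqref{phi} shows that $\phi_U$ is smooth on $M\setminus S$. It also shows that $\phi_U$ vanishes at each $\hat x_j$, because $K$ does. By \eqref{decay} and $|K|_g\leq1$, the form $\phi_U$ is bounded with respect to $\hat g$.

Let $\zeta_\varepsilon=\zeta(q/\varepsilon)$, where $\zeta$ is a smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then $|d\zeta_\varepsilon|_{\hat g}\leq C/\varepsilon$, and the support of $d\zeta_\varepsilon$ has $\hat g$-volume $O(\varepsilon^2)$. So $d(\zeta_\varepsilon\phi_U)\to0$ in $L^1$, and $\phi_U$ is closed on $M$ as a distribution. Being self-dual, it is harmonic and hence smooth.

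The map $U\mapsto\phi_U$ is the one in Theorem \ref{A}. It remains to show that it is injective.

\subsection{Factorisation and proof of Theorem \ref{A}}

Suppose $\phi_U=0$. Then $f=0$, and \eqref{reduced} becomes
\begin{equation}\label{factor}
(\cC-{\rm i})(\cC+{\rm i})U=0 .
\end{equation}
For constant $V$ the metric is locally a cylinder over $N$, and the complex \eqref{complex} on such cylinders was analysed in \cite{Floer,AV}. Equation \eqref{factor} holds for arbitrary $V$, and contains no derivatives of $V$.

Put $\Psi=B+{\rm i}U$, so that $\cC\Psi={\rm i}\Psi$. The operator $\cC$ commutes with the circle action. So each Fourier component $\Psi_\ell$, with $K\Psi_\ell={\rm i}\ell\Psi_\ell$ and $\ell\in\mathbb Z$, satisfies
\[
\curl\Psi_\ell={\rm i}(1-\ell V)\Psi_\ell .
\]
The expression
\[
X_c=\tfrac12\,{\rm Im}\left(\epsilon_{acj}\overline{(\Psi_\ell)_{ia}}\,(\Psi_\ell)_{ij}\right)
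\]
is invariant under the circle action, and so defines a vector field on $N\setminus\{x_j\}$. Its divergence is
\begin{equation}\label{flux}
\dv X={\rm Im}\left(\overline{(\Psi_\ell)_{ia}}\,(\curl\Psi_\ell)_{ia}\right)=(1-\ell V)|\Psi_\ell|^2 .
\end{equation}

We have $|B|=V^{1/2}|b|_g$, so \eqref{decay} gives $|\Psi|^2\leq CVq^4$. This bound passes to the Fourier components, and hence $|X|_h\leq CVq^4$. We multiply \eqref{flux} by $\zeta_\varepsilon$ and integrate over $N$ with the balls of radius $\rho$ about the $x_j$ removed. On the boundary spheres $V=O(1/\rho)$, so the flux through them is $O(\rho)$. Near $S$ the norm $|d\zeta_\varepsilon|_h$ is bounded, and $Vq^4dv_h$ is, up to a constant, the push-forward of the volume form of $\hat g$. So the term containing $d\zeta_\varepsilon$ is $O(\varepsilon^2)$. Letting $\rho,\varepsilon\to0$ we obtain
\[
\int_N(1-\ell V)|\Psi_\ell|^2\,dv_h=0 .
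\]
Since $n\geq1$ and $p\geq1$, we have $V>1$ everywhere. Thus $1-\ell V$ is everywhere positive for $\ell\leq0$ and everywhere negative for $\ell\geq1$. All the $\Psi_\ell$ therefore vanish, and $U={\rm Im}\,\Psi=0$.

Finally, $Y>0$ implies $b_+=0$ by the vanishing theorem of \cite{AHS}, whose Weitzenb\"ock proof applies unchanged to orbifolds. This completes the proof of Theorem \ref{A}.

\section{The Weitzenb\"ock formula}\label{sec:W}

From now on $(M,g)$ is any closed ASD manifold. Put $c=(1+\sigma)u$. We will show that every solution of \eqref{main} satisfies
\begin{equation}\label{W}
\int\left(|\Ric_0|^2+4\lambda^2\right)|U|^2=\|\Delta U-8\lambda U\|^2+16\int\lambda|b|^2+\tfrac14\|d^-c\|^2 .
\end{equation}
This is a variant of the Weitzenb\"ock formulas that Gover and Gursky derive by tractor calculus \cite{GG}. We give a direct proof, since we need the exact gradient terms. The function $\lambda$ is not assumed to be constant.

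\subsection{First-order inequalities}

By \eqref{hess} and $t_kt_k=-6$ we have $\nabla^*\sigma\nabla U=12\lambda U$. With \eqref{sigma} this gives
\begin{equation}\label{W1}
\nabla^*\Pi^*b=-\Delta U+6\lambda U .
\end{equation}
The eigenvalues of $\sigma$ are $3$ and $-2$, so $12\int\lambda|U|^2=\int\la u,\sigma u\ra\leq3\|u\|^2$. Hence every section $U$ satisfies
\begin{equation}\label{first}
\|\nabla U\|^2\geq4\int\lambda|U|^2,\qquad\|b\|^2=\|\nabla U\|^2+6\int\lambda|U|^2\geq10\int\lambda|U|^2 .
\end{equation}

\subsection{Four integral identities}

For a $\cW$-valued 1-form $\alpha$, Stokes' theorem applied to $\la\alpha\wedge d\alpha\ra$ gives
\[
\|d^+\alpha\|^2-\|d^-\alpha\|^2=2\int\la\alpha,(\lambda\Sigma^k-F^k)t_k\alpha\ra .
\]
The same holds for $E$-valued 1-forms, with $r_k$ in place of $t_k$. We apply this to $u$, $b$ and $c$. By \eqref{curv}, \eqref{alg} and \eqref{dSu},
\[
d^+u=\lambda\Sigma^lt_lU,\qquad d^+b=-\tfrac12\Sigma^l\pi_l(\Delta U-6\lambda U),\qquad d^+c=-\tfrac12\Sigma^lt_l(\Delta U-4\lambda U).
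\]
By \eqref{sigma}, $Jb=-b$ and $(1+\sigma)^2\sigma=10\sigma+18$. We obtain
\begin{align}
24\|\lambda U\|^2-\|d^-u\|^2&=\int2\lambda\la u,\sigma u\ra-2\la u,F^kt_ku\ra,\label{I1}\\
\|\Delta U-6\lambda U\|^2-\|d^-b\|^2&=\int-2\lambda|b|^2-2\la b,F^kr_kb\ra,\label{I2}\\
6\|\Delta U-4\lambda U\|^2-\|d^-c\|^2&=\int\lambda\la u,(20\sigma+36)u\ra-2\la c,F^kt_kc\ra.\label{I3}
\end{align}

For the fourth identity we pair \eqref{main} with $db$ and integrate by parts. By \eqref{bianchi},
\[
\|d^-b\|^2=2\int\la b,F^k\pi_ku\ra+2\int\la b,\Pi(d\lambda\otimes U)\ra .
\]
Writing $d\lambda\otimes U=\nabla(\lambda U)-\lambda u$ and using \eqref{W1}, this becomes
\begin{equation}\label{I4}
\|d^-b\|^2=\int2\lambda\la U,-\Delta U+6\lambda U\ra-2\lambda|b|^2+2\la b,F^k\pi_ku\ra .
\end{equation}

\subsection{Cancellation of the curvature terms}

The terms containing $F^k$ in \eqref{I1}--\eqref{I4} have no sign, but they satisfy a pointwise linear relation. To find it, put
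\[
L_k=t_k+\tfrac12\Sigma^k,\qquad Z_k=\sigma t_k+t_k\sigma .
\]
The total rotation generator $L_k$ commutes with $\sigma$, and $\Pi L_k=(r_k+\frac12\Sigma^k)\Pi$. Also $\sigma\Sigma^k+\Sigma^k\sigma=-2t_k$. Together with $\sigma^2=\sigma+6$, these relations give in turn
\[
\sigma L_k=\tfrac12(Z_k-t_k),\qquad\sigma\Sigma^k\sigma=t_k-Z_k-6\Sigma^k,\qquad\sigma t_k\sigma=5t_k+Z_k+6\Sigma^k .
\]
The $F^k$ commute with all of these operators. The last relation gives
\begin{equation}\label{Fc}
\la c,F^kt_kc\ra=\la u,F^k(6\Sigma^k+6t_k+2Z_k)u\ra .
\end{equation}
Next, $J\Sigma^k+\Sigma^kJ=-2r_k$ and $Jb=-b$ imply $\la b,F^kr_kb\ra=\la b,F^k\Sigma^kb\ra$. Hence
\begin{equation}\label{Fb}
\la b,F^kr_kb\ra=\tfrac23\la u,F^k\Pi^*\Pi L_ku\ra=\la u,F^k(\tfrac13\Sigma^k+\tfrac12t_k+\tfrac16Z_k)u\ra .
\end{equation}
Finally, \eqref{pipi} gives $6\Pi^*\pi_k=\sigma t_k-2t_k\sigma-4\Sigma^k$. Since $F^k$ is skew, only the skew part of this operator contributes to the quadratic form. The skew part of both $\sigma t_k$ and $t_k\sigma$ is $\frac12Z_k$, so
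\begin{equation}\label{Fm}
\la b,F^k\pi_ku\ra=-\la u,F^k(\tfrac23\Sigma^k+\tfrac1{12}Z_k)u\ra .
\end{equation}
Combining \eqref{Fc}--\eqref{Fm} we get
\[
\la c,F^kt_kc\ra-10\la b,F^kr_kb\ra+4\la b,F^k\pi_ku\ra-\la u,F^kt_ku\ra=0 .
\]

So these terms cancel in the combination $\eqref{I3}-10\times\eqref{I2}-4\times\eqref{I4}-\eqref{I1}$. Using $\la u,(18\sigma+36)u\ra=36|b|^2$ and expanding the squares, this combination is
\[
6\|d^-b\|^2+\|d^-u\|^2=4\|\Delta U\|^2-64\int\lambda\la U,\Delta U\ra+240\|\lambda U\|^2+64\int\lambda|b|^2+\|d^-c\|^2 .
\]
On the left, $d^-b=F^k\pi_kU$ and $d^-u=F^kt_kU$. By \eqref{pipi},
\[
6|F^k\pi_kU|^2+|F^kt_kU|^2=4|\Ric_0|^2|U|^2 .
\]
Dividing by $4$ and completing the square gives \eqref{W}.

\subsection{Proof of Theorem \ref{C}}

Let $\lambda$ be a positive constant. By \eqref{first} we have $\int\la U,-\Delta U+8\lambda U\ra\geq12\lambda\|U\|^2$, and so $\|\Delta U-8\lambda U\|^2\geq144\lambda^2\|U\|^2$. Also $16\lambda\|b\|^2\geq160\lambda^2\|U\|^2$. For $U\in H^2$, formula \eqref{W} then gives
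\[
\int|\Ric_0|^2|U|^2\geq300\lambda^2\|U\|^2=\tfrac{25}{12}s^2\|U\|^2 .
\]
Under the hypothesis of the theorem this forces $U=0$. If $\Ric\geq0$ then $|\Ric_0|^2\leq\frac34s^2$, so the hypothesis holds.

\section{Choice of the conformal gauge}\label{sec:gauge}

We now assume $Y>0$ and \eqref{bound}, and put $y=Y/12$. We will find a smooth metric in the conformal class such that
\begin{equation}\label{gauge}
|\Ric_0|^2\leq-8\Delta\lambda+12\lambda^2+294y\lambda-150y^2,\qquad\lambda\geq\frac y2 .
\end{equation}
We use a functional of Chang--Yang type \cite{CY}, with the total scalar curvature added as in \cite{GG}. Existence and regularity for such functionals go back to \cite{CY,CGY,UV}. We include the short proofs for our coefficients.

\subsection{The functional}

Let $P$ be the Paneitz operator, and let $Q$ be given by
\[
2Q=-4\Delta\lambda+12\lambda^2-|\Ric_0|^2 .
\]
Fix a unit volume metric $g_0$ in the class, and put $g_w=e^{2w}g_0$. With derivatives taken in $g_0$, the transformation laws are
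\[
P_0w+Q_0=Q_we^{4w},\qquad2\lambda_we^{2w}=2\lambda_0-\Delta w-|\nabla w|^2 .
\]
Since $W_+=0$, the Gauss--Bonnet and signature formulas give $\int2Q=8\pi^2(2\chi+3\tau)$. So \eqref{bound} says that the constant $\eta=Y^2+\int2Q$ is non-negative. We define
\begin{align*}
\mathcal F(w)={}&\int\left(wP_0w+(2Q_0-\eta)w\right)dv_0+\frac{Y^2}4\log\int dv_w\\
&+4\int\lambda_w^2\,dv_w+147y\left(\int dv_w\right)^{-1/2}\int\lambda_w\,dv_w .
\end{align*}
By the choice of $\eta$, the functional is unchanged when a constant is added to $w$.

\subsection{Existence of a minimiser}

The form $\int wP_0w$ equals $\|\Delta w\|^2$ plus a quadratic form in $\nabla w$ with smooth coefficients. Moreover,
\[
4\int\lambda_w^2\,dv_w=\int(\Delta w+|\nabla w|^2-2\lambda_0)^2dv_0,\qquad\int\lambda_w\,dv_w=\int e^{2w}(\lambda_0+\tfrac12|\nabla w|^2)\,dv_0 .
\]
By Trudinger's inequality, $\mathcal F$ is therefore defined on $W^{2,2}$. We normalise $\int w\,dv_0=0$. The logarithmic term is then non-negative by Jensen's inequality, and the last term is non-negative because $Y>0$. Since $\alpha^2+(\alpha+\beta)^2\geq\frac13(\alpha^2+\beta^2)$ for real $\alpha,\beta$, we get
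\[
\mathcal F(w)\geq\tfrac14\int\left((\Delta w)^2+|\nabla w|^4\right)dv_0-C .
\]
A minimising sequence thus has a subsequence converging weakly in $W^{2,2}$. Along it, $\nabla w$ converges in $L^r$ for $r<4$, and $e^w$ converges in $L^r$ for all finite $r$. Both $\Delta w$ and $\Delta w+|\nabla w|^2$ converge weakly in $L^2$. Hence the limit minimises $\mathcal F$.

\subsection{Regularity}

The Euler--Lagrange equation has the form
\begin{equation}\label{EL}
\Delta^2w=\dv\left(\nabla w*\nabla^2w+\nabla w*\nabla w*\nabla w\right)+\Phi .
\end{equation}
Here $*$ denotes contractions with constant coefficients, and $\Phi$ is a smooth function of $x,w,\nabla w,\nabla^2w$ with
\[
|\Phi|\leq C(1+e^{4w})(1+|\nabla w|^2+|\nabla^2w|).
\]
Thus $\Phi\in L^r$ for all $r<2$. The bracket in \eqref{EL} lies in $L^{4/3}$, so $w\in W^{3,4/3}$.

Fix $r\in(\frac43,2)$, and write $\nabla w=a+a'$ with $a'$ smooth and $a$ small in $L^4$. Consider the linear operator
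\[
\mathcal Lz=\Delta^2z+z-\dv\left(a*\nabla^2z+a*a*\nabla z\right).
\]
By the Sobolev and H\"older inequalities, $\mathcal L$ is a small perturbation of $\Delta^2+1$, both as a map $W^{3,r}\to W^{-1,r}$ and as a map $W^{3,4/3}\to W^{-1,4/3}$. It is therefore invertible in both cases. By \eqref{EL}, $\mathcal Lw$ equals $\Phi+w$ plus the divergence of an $L^2$ field, and so lies in $W^{-1,r}$. Hence $w\in W^{3,r}$ for every $r<2$.

Now $\nabla w$ lies in every $L^r$ with $r<\infty$, and $\nabla^2w$ in every $L^r$ with $r<4$. Equation \eqref{EL} gives first $w\in W^{3,3}$, and then $w\in W^{3,12}\subset C^{2,1/2}$. Schauder estimates show that $w$ is smooth.

\subsection{Lower bound for the scalar curvature}

We rescale $g=g_w$ to unit volume, and use this metric from now on. Under a variation $\dot w$ we have $\dot\lambda=-2\lambda\dot w-\frac12\Delta\dot w$, and the Euler--Lagrange equation reads
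\[
2Q-\eta e^{-4w}+Y^2-4\Delta\lambda+294y\left(\lambda-\int\lambda\right)=0 .
\]
Here $\eta\geq0$, $Y^2=144y^2$ and $\int\lambda\geq y$. Substituting the definition of $Q$ gives the first inequality in \eqref{gauge}.

In particular, the right-hand side of that inequality is non-negative. Multiplying it by $\lambda_-=\max(-\lambda,0)$ and integrating gives
\[
\int8|\nabla\lambda_-|^2+s\lambda_-^2+294y\lambda_-^2+150y^2\lambda_-\leq0 .
\]
Since $Y>0$, we have $\int6|\nabla\lambda_-|^2+s\lambda_-^2\geq0$. It follows that $\lambda_-=0$. At a minimum point of $\lambda$ we have $\Delta\lambda\geq0$, and so
\[
0\leq12\lambda^2+294y\lambda-150y^2=6(2\lambda-y)(\lambda+25y).
\]
As $\lambda\geq0$, this gives $\lambda\geq y/2$, the second inequality in \eqref{gauge}.

\subsection{Proof of Theorem \ref{B}}

Let $U\in H^2$, and work in the gauge \eqref{gauge}. For any function $\psi$, expanding $\|\Delta U-8\lambda U+\psi U\|^2\geq0$ and integrating by parts gives
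\[
\|\Delta U-8\lambda U\|^2\geq\int2\psi|\nabla U|^2+(-\Delta\psi+16\lambda\psi-\psi^2)|U|^2 .
\]
We take $\psi=8\lambda+6y$ and substitute into \eqref{W}. This gives
\[
0\geq\int\left(-8\Delta\lambda+60\lambda^2-36y^2-|\Ric_0|^2\right)|U|^2+\int2\psi|\nabla U|^2+16\lambda|b|^2 .
\]
The bound $\lambda\geq y/2$ gives $2\psi\geq20y$ and $16\lambda\geq8y$. By \eqref{first}, the second integral is therefore at least $160y\int\lambda|U|^2$. Using the first inequality in \eqref{gauge}, we arrive at
\[
0\geq\int\left(48\lambda^2-134y\lambda+114y^2\right)|U|^2 .
\]
The quadratic form in brackets is positive definite, because $134^2=17956$ is less than $4\cdot48\cdot114=21888$. Hence $U=0$, which completes the proof of Theorem \ref{B}.

\end{document}
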